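\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}

\title{A Simple FPT Approximation for Fair Minimum-Load Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Fair Minimum-Load $k$-Clustering, points from $\ell$ groups must be divided among $k$ centers so that every cluster contains each group in a prescribed range of proportions. The load of a center is its total distance to its points, and the largest load is to be minimized. Bandyapadhyay, Fomin, Golovach, Purohit and Simonov gave a $(1+\epsilon)$-approximation in Euclidean space and a $(3+\epsilon)$-approximation in general metrics, both fixed-parameter tractable in $k$ and $\ell$. Their proof imports the analyses of two sampling algorithms for constrained $k$-median.

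We give a short proof that uses only mixed-integer programming with few integer variables and the integrality of flows. The main observation is that one greedy pass over the input leaves a set in which a slightly displaced copy of an optimal cluster has density $\Omega(\epsilon/k)$. Each center can therefore be found by uniform sampling, independently of the others. The proof also lowers the exponent of the running time from quadratic to nearly linear in $\ell$.
\end{abstract}

\section{Introduction}

A clustering problem asks for $k$ centers and an assignment of the input points to them. The \emph{load} of a center is its total distance to the points it receives. Minimizing the sum of the loads is the $k$-median problem, and minimizing the largest load is Minimum-Load $k$-Clustering. The latter is NP-hard even when the centers are given~\cite{ABF}. One source of difficulty is that a point need not go to its nearest center, so optimal clusters can overlap in space.

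Fairness constraints, which Chierichetti et al.~\cite{CKLV} brought to clustering, have the same effect. In the model of Bercea et al.~\cite{Bercea} and Bera et al.~\cite{Bera}, there are $\ell$ groups of points, and the share of group $g$ in every cluster must lie in an interval $[\beta_g,\alpha_g]$. Bandyapadhyay et al.~\cite{BFGPS} combined these constraints with the minimum-load objective. They called the result $(\alpha,\beta)$-Fair Minimum-Load $k$-Clustering (FMLkC) and gave fixed-parameter tractable (FPT) approximations for it. The purpose of this paper is to prove their theorem by a short, direct argument.

\subsection{Our Results and Techniques}

\begin{theorem}[Informal]
FMLkC has a randomized $(1+\epsilon)$-approximation in $\R^d$ that takes time $2^{\tilde O(k\ell/\epsilon+k/\epsilon^2)}n^{O(1)}d$, and a randomized $(3+\epsilon)$-approximation in general metrics that takes time $2^{\tilde O(k\ell/\epsilon)}n^{O(1)}$.
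\end{theorem}

Here $\tilde O$ hides factors polylogarithmic in $k$, $\ell$ and $1/\epsilon$. This implies the main theorem of~\cite{BFGPS}, which has the same ratios and the exponents $\tilde O(k\ell^2/\epsilon^{O(1)})$ and $\tilde O(k\ell^2/\epsilon)$, respectively.\footnote{We refer throughout to the arXiv version of~\cite{BFGPS}. Its abstract and informal statement write the metric ratio as $3$. The theorem stated and proved at the end of its Section~4 has ratio $3+\epsilon$, as does ours.}

As in~\cite{BFGPS}, there are two tasks: to find the centers, and to assign the points to them. Our main simplification concerns the first. There, \cite{BFGPS} quotes invariants from inside the analyses of Bhattacharya, Jaiswal and Kumar~\cite{BJK} for $\R^d$ and of Goyal, Jaiswal and Kumar~\cite{GJK} for general metrics. Both sample points in proportion to their distance from a set of centers, and both need a case analysis for the points that lie too near those centers to be sampled. In addition, \cite{BJK} uses an induction over the clusters and a $1$-median sampling theorem from~\cite{KSS}, and \cite{GJK} starts from an approximation algorithm for $k$-median.

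We avoid these tools by one rule. Given estimates $B$ of the optimum and $m$ of the size of a cluster, \emph{scan the points, and discard a point if $m$ points already kept lie within distance $\epsilon B/m$ of it}. Only $O(km/\epsilon)$ points survive, and every set of $m$ points has a copy among them at total displacement at most $\epsilon B$. In a general metric, it then suffices to open a center near a random survivor. In $\R^d$, it suffices to start at a random survivor and take $O(1/\epsilon^2)$ equal steps towards other random survivors. Unlike the algorithms of~\cite{BJK,GJK}, this does not run in linear time, but the theorem allows any polynomial in $n$.

For the second task we keep the mixed-integer program and the flow network of~\cite{BFGPS}, and shorten the argument around them. The numbers of expensive points become integer variables, so they need not be enumerated, and the preliminary call to the fair $k$-median assignment algorithm of~\cite{BFS} disappears. The factor $\ell$ is saved by letting only the threshold for being expensive depend on $\ell$, and not the precision to which distances are rounded.

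\subsection{Related Work}

Separating the choice of centers from the assignment is the framework of Ding and Xu~\cite{DX}. Later approaches to constrained clustering use weak coresets~\cite{JK}, coresets together with scatter dimension~\cite{BGI}, or pivots guessed with the help of an LP-rounded solution that opens extra centers~\cite{DLP}. Polynomial-time algorithms for objectives that include minimum load are studied in~\cite{HKS}. We know of no other proof of the theorem of~\cite{BFGPS}.

Several of our ingredients have precedents. Removing points to make small clusters visible to uniform sampling is the method of~\cite{KSS,DX}, where the removal depends on the centers found so far. Nearby proxies for the points of a cluster appear in~\cite{BJK}. Our survivors form an $m$-dominating set of a threshold graph, and such sets were used for fault-tolerant $k$-center in~\cite{CGR}. The Euclidean walk is the stochastic subgradient method, applied to the geometric median by Cohen et al.~\cite{CLMPS}. We analyze it as in the perceptron convergence proof~\cite{Nov}, and sampling a witness against the current centers is also the idea of Abbasi et al.~\cite{Abbasi}. Keeping the centers distinct by looking at the $k$ nearest candidates is from~\cite{GJK}. Our contribution is Lemma~\ref{lem:thin} and the observation that, with it, these elementary steps suffice.

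\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation and conventions. Section~\ref{sec:assign} treats the case of given centers. Section~\ref{sec:algo} finds the centers and proves the main theorem.

\section{Preliminaries}\label{sec:prelim}

Let $P$ be the set of points and $F$ the set of possible centers, in a space with distance $\dist$. Several points may share a location. In the metric version, $F$ is finite and $n=|P\cup F|$. In the Euclidean version, $F=\R^d$ and $n=|P|$, and arithmetic on coordinates, including square roots, has unit cost as usual. We write $[t]=\{1,\dots,t\}$ and $\cost_c(O)=\sum_{p\in O}\dist(p,c)$.

\begin{definition}
An instance of FMLkC consists of $P$, $F$, an integer $k\ge1$, a partition of $P$ into groups $P_1,\dots,P_\ell$, and rational vectors $\alpha,\beta\in[0,1]^\ell$. A set $O\subseteq P$ is \emph{fair} if $\beta_g|O|\le|O\cap P_g|\le\alpha_g|O|$ for all $g\in[\ell]$. A solution is a partition of $P$ into at most $k$ fair clusters $O_i$, with distinct centers $c_i\in F$. Its cost, which is to be minimized, is $\max_i\cost_{c_i}(O_i)$.
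\end{definition}

A disjoint union of fair sets is fair. Hence a solution exists only if $P$ is fair, which we assume. Throughout, $\delta\le1/3$ is the reciprocal of a positive integer. It will be set to $\Theta(\epsilon)$ at the end.

Besides the integrality of network flows, we use one classical result.

\begin{proposition}[\cite{Len,Kan,FT}]\label{prop:milp}
Given a mixed-integer linear program of encoding length $L$ with $K$ integer variables, one can find a feasible solution, or decide that there is none, in time $K^{O(K)}L^{O(1)}$.
\end{proposition}

\section{Assignment Problem for FMLkC}\label{sec:assign}

In this section the centers $c_1,\dots,c_k$ and their distances to the points are given. An assignment $P\to[k]$ is fair if each of its $k$ clusters, which may be empty, is fair.

\begin{theorem}\label{thm:assign}
There is an algorithm with running time $2^{\tilde O(k\ell/\delta)}n^{O(1)}$ that, given a budget $U>0$, finds a fair assignment of cost at most $(1+3\delta)U$ whenever one of cost at most $U$ exists.
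\end{theorem}

\begin{proof}
Scale the distances so that $U=1$, and consider only the pairs $(p,i)$ with $\dist(p,c_i)\le1$. Let $w_t=(1+\delta)^{-t}$. The \emph{level} of a pair is the largest integer $t$ with $0\le t\le\lceil\log_{1+\delta}(n/\delta)\rceil$ and $\dist(p,c_i)\le w_t$. It satisfies
\begin{equation}\label{eq:level}
\dist(p,c_i)\le w_t\le(1+\delta)\,\dist(p,c_i)+\delta/n .
\end{equation}
Let $S_{igt}$ be the set of points $p\in P_g$ for which $(p,i)$ has level $t$. Put $T=\lceil\log_{1+\delta}(\ell/\delta^2)\rceil$, so that $\ell\sum_{t>T}w_t=\ell w_T/\delta\le\delta$. Take a variable $x_{pi}\ge0$ for each pair, and require, for all $p,i,g,t$,
\begin{gather*}
\sum_i x_{pi}=1,\qquad z_{igt}=\sum_{p\in S_{igt}}x_{pi},\qquad y_{ig}=\sum_t z_{igt},\\
\beta_g\sum_{h\in[\ell]}y_{ih}\le y_{ig}\le\alpha_g\sum_{h\in[\ell]}y_{ih},\qquad
\sum_{g,t}w_tz_{igt}\le1+2\delta .
\end{gather*}
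The integer variables are all the $y_{ig}$ and those $z_{igt}$ with $t\le T$. By~\eqref{eq:level}, a fair assignment of cost at most $1$ gives a feasible solution. There are at most $k\ell(T+2)=\tilde O(k\ell/\delta)$ integer variables, so Proposition~\ref{prop:milp} finds a feasible solution $(x,y,z)$ in the stated time.

To round it, form a network in which each point $p$ supplies one unit and has an uncapacitated arc to every node $(i,g,t)$ with $p\in S_{igt}$. The node $(i,g,t)$ has an arc of capacity $\lceil z_{igt}\rceil$ to a node $(i,g)$, which demands $y_{ig}$ units. The values $x$ and $z$ form a feasible flow. All supplies, demands and capacities are integers, so we can compute an integral feasible flow, and this flow assigns each point to one center. Center $c_i$ receives exactly $y_{ig}$ points of $P_g$, so its cluster is fair. Since $z_{igt}$ is an integer for $t\le T$, its load is at most
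\[
\sum_{g,t}w_t\lceil z_{igt}\rceil\le\sum_{g,t}w_tz_{igt}+\ell\sum_{t>T}w_t\le1+3\delta.\qedhere
\]
\end{proof}

\section{Approximation Algorithms for FMLkC}\label{sec:algo}

It remains to find centers, and fairness plays no part in this. Fix a partition of $P$ into nonempty clusters $O_1,\dots,O_k$, centers $o_1,\dots,o_k\in F$, and a number $B>0$ such that $\cost_{o_i}(O_i)\le B$ for all $i$. The algorithms know $B$, but not the clusters or their centers.

For an integer $m\ge1$, let $\rho=\delta B/m$. Scan $P$ in any order, and keep a point if fewer than $m$ previously kept points are within distance $\rho$ of it. Let $Q_m$ be the set of kept points.

\begin{lemma}[Thinning]\label{lem:thin}
We have $|Q_m|\le3km/\delta$. Moreover, every $O\subseteq P$ with $|O|\le m$ has a \emph{copy} $O'\subseteq Q_m$ such that $|O'|=|O|$ and $|\cost_c(O')-\cost_c(O)|\le\delta B$ for all $c\in F$.
\end{lemma}

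\begin{proof}
At most $2B/\rho=2m/\delta$ points of $O_i$ are farther than $\rho/2$ from $o_i$. The other points of $O_i$ are pairwise within distance $\rho$, so at most $m$ of them are kept. Hence $|Q_m|\le k(2m/\delta+m)\le3km/\delta$.

To obtain $O'$, replace the discarded points of $O$ one at a time. A discarded point $p$ has at least $m$ kept points within distance $\rho$. The current set has at most $m-1$ members other than $p$, so one of these kept points is free to replace $p$. The total displacement is at most $m\rho=\delta B$, and the triangle inequality gives the claim.
\end{proof}

Let $M$ be the set of powers of two $1,2,4,\dots$ below $2|P|$. Put $\mu=|M|\le\log_2n+2$ and $\gamma=\delta^2/(24k)$. The \emph{scale} of $O_i$ is the number $m\in M$ with $m/2<|O_i|\le m$, and $O_i'$ denotes a copy of $O_i$ in the corresponding $Q_m$. Call a point $q$ \emph{close to $o_i$} if $\dist(q,o_i)\le(1+3\delta)B/|O_i|$.

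\begin{observation}\label{obs:hit}
Let $m$ be the scale of $O_i$, and let $q$ be a uniformly random point of $Q_m$. Every set $W\subseteq O_i'$ with $|W|\ge\delta|O_i'|/4$ contains $q$ with probability at least $\gamma$. In particular, $q$ is close to $o_i$ with probability at least $\gamma$.
\end{observation}

\begin{proof}
We have $|W|/|Q_m|\ge(\delta m/8)/(3km/\delta)=\gamma$. Since $\cost_{o_i}(O_i')\le(1+\delta)B$, Markov's inequality shows that at most a fraction $(1+\delta)/(1+3\delta)\le1-\delta$ of $O_i'$ is not close to $o_i$.
\end{proof}

We treat Euclidean space first. Let $J=16/\delta^2$.

\begin{theorem}\label{thm:euclid}
In the Euclidean version, one can sample $c_1,\dots,c_k\in\R^d$ in time $(n/\delta)^{O(1)}d$ so that, with probability at least $(\gamma^J/(J\mu))^k$, we have $\cost_{c_i}(O_i)\le(1+4\delta)B$ for all $i$.
\end{theorem}

\begin{proof}
Generate each center independently, as follows. Choose $m\in M$ uniformly, let $\rho=\delta B/m$, and draw $J$ independent uniform points of $Q_m$. Start a walk at the first of them. For each later sample $q$, move from the current position $c$ to $c+\rho u$, where $u=(q-c)/\|q-c\|$; stay at $c$ if $q=c$. Output one of the $J$ positions of the walk, chosen uniformly.

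Fix $i$, write $O,O',o$ for $O_i,O_i',o_i$, and call a position $c$ \emph{good} if $\cost_c(O)\le(1+4\delta)B$. It suffices to show that, when $m$ is the scale of $O$, the walk has a good position with probability at least $\gamma^J$.

Suppose that $c$ is not good and $\|c-o\|<4\rho/\delta$. By Lemma~\ref{lem:thin},
\[
\sum_{q\in O'}\bigl(\|q-c\|-\|q-o\|\bigr)>(1+3\delta)B-(1+\delta)B=2\rho m\ge2\rho|O'| .
\]
Call $q\in O'$ a \emph{witness} if its term is at least $\rho$. The other terms add up to at most $\rho|O'|$, and no term exceeds $\|c-o\|<4\rho/\delta$. So there are more than $\delta|O'|/4$ witnesses, and by Observation~\ref{obs:hit} the next sample is one with probability at least $\gamma$. For a witness $q$ we have $q\ne c$ and
\[
\langle u,o-c\rangle=\|q-c\|-\langle u,q-o\rangle\ge\|q-c\|-\|q-o\|\ge\rho .
\]
Therefore
\begin{equation}\label{eq:step}
\|c+\rho u-o\|^2=\|c-o\|^2-2\rho\langle u,o-c\rangle+\rho^2\le\|c-o\|^2-\rho^2 .
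\end{equation}

With probability at least $\gamma$, the walk starts close to $o$, and hence at distance at most $2B/|O|<4\rho/\delta$ from it. By~\eqref{eq:step}, steps towards witnesses preserve this bound. So, with probability at least $\gamma^J$, the start is close and every later sample is a witness for as long as no good position has been reached. The squared distance to $o$ starts below $J\rho^2$, so it cannot drop by $\rho^2$ as many as $J$ times. As each position that is not good permits a further drop, one of the $J$ positions is good.
\end{proof}

In a general metric, one sample per cluster is enough.

\begin{theorem}\label{thm:metric}
In the metric version, suppose that $o_1,\dots,o_k$ are distinct. One can sample $c_1,\dots,c_k\in F$ in polynomial time so that, with probability at least $(\gamma/(k\mu))^k$, they are distinct and $\cost_{c_i}(O_i)\le(3+6\delta)B$ for all $i$.
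\end{theorem}

\begin{proof}
Independently for each $i$, choose uniformly a number $m\in M$, then a point $q_i\in Q_m$, and then a center $c_i$ from the set $F_i$ of the $k$ elements of $F$ nearest to $q_i$ (with ties broken arbitrarily). By Observation~\ref{obs:hit}, with probability at least $(\gamma/\mu)^k$ every $q_i$ is close to $o_i$. Fix such points $q_i$.

There exist distinct $c_i\in F_i$ with $\dist(q_i,c_i)\le\dist(q_i,o_i)$. Indeed, take $c_i=o_i$ whenever $o_i\in F_i$, and then give each remaining index $i$ any unused element of $F_i$. The algorithm makes this choice with probability $k^{-k}$. In that case $\dist(c_i,o_i)\le2\,\dist(q_i,o_i)$, and so
\[
\cost_{c_i}(O_i)\le\cost_{o_i}(O_i)+|O_i|\,\dist(c_i,o_i)\le B+2(1+3\delta)B.\qedhere
\]
\end{proof}

Combining the two sampling procedures with the assignment algorithm gives the main theorem.

\begin{theorem}\label{thm:main}
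For every $0<\epsilon<1$, there are randomized algorithms for FMLkC that, with probability at least $1/2$, return
\begin{itemize}
\item a $(1+\epsilon)$-approximate solution in $\R^d$, in time $2^{\tilde O(k\ell/\epsilon+k/\epsilon^2)}n^{O(1)}d$;
\item a $(3+\epsilon)$-approximate solution in a general metric, in time $2^{\tilde O(k\ell/\epsilon)}n^{O(1)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\delta=1/\lceil36/\epsilon\rceil$. In $\R^d$ we allow centers to coincide until the last step. This cannot raise the optimum $\OPT$, and it ensures that the optimum is attained. In both versions, $\OPT=0$ exactly when $P$ occupies at most $k$ locations, each holding a fair set of points and an element of $F$. We solve this case directly, so assume $\OPT>0$. Fix an optimal solution. By also trying all smaller values of $k$, we may assume that it has exactly $k$ nonempty clusters $O_i$, with centers $o_i$.

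\emph{Guessing $B$.} In the metric version, let $D$ be the largest distance from a point to its optimal center. In $\R^d$, let $D$ be the largest diameter of an optimal cluster. Then $D\le\OPT\le nD$. (In $\R^d$, the first bound is the triangle inequality, and the second follows by centering each cluster at one of its points.) There are at most $n^2$ possible values of $D$. Thus the positive numbers $j\delta D$ with $j\in[n/\delta]$ form a list of at most $n^3/\delta$ candidates $B$, one of which satisfies $\OPT\le B\le(1+\delta)\OPT$.

\emph{The algorithm.} For each candidate $B$, run the procedure of Theorem~\ref{thm:euclid} or Theorem~\ref{thm:metric} independently $\lceil1/\pi\rceil$ times, where $\pi$ is the probability stated there. In the metric version, discard the tuples with a repeated center. Apply Theorem~\ref{thm:assign} to each tuple, with $U=(1+4\delta)B$ or $U=(3+6\delta)B$, respectively. Take the cheapest fair assignment found, and let $\lambda$ be its cost. In $\R^d$, finally make the centers distinct by moving each by at most $\delta\lambda/n$, which raises the cost to at most $(1+\delta)\lambda$.

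\emph{The ratio.} For the right $B$, with probability at least $1-1/e$ some retained tuple serves the fair partition $O_1,\dots,O_k$ at cost at most $U$. Then $\lambda\le(1+3\delta)U$. Since $e^x\le1+2x$ on $[0,1]$, the ratios in the two versions are at most
\[
(1+\delta)^2(1+3\delta)(1+4\delta)\le e^{9\delta}\le1+\epsilon
\quad\text{and}\quad
(1+\delta)(1+3\delta)(3+6\delta)\le3e^{6\delta}\le3+\epsilon .
\]

\emph{The running time.} We have $\mu^k\le k!\,e^{\mu}\le k^k\cdot O(n^2)$. Hence $1/\pi$ is at most $(k/\delta)^{O(k/\delta^2)}n^2$ in $\R^d$ and at most $(k/\delta)^{O(k)}n^2$ in a general metric. Each tuple is generated and processed in time $2^{\tilde O(k\ell/\delta)}n^{O(1)}$, with an extra factor $d$ in $\R^d$. Multiplying these bounds and the number of guesses gives the stated running times.
\end{proof}

\end{document}
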